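\documentclass[10pt,twocolumn]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\Le}{\Lambda_{eff}}
\title{{\bf \Large Admissible Laws for an Effective $\Lambda$-Term in Lyra Manifold}\\
\vspace{2mm}
\small \begin{quote}{{\it The effective cosmological term generated by the displacement field $\beta$ of Lyra's geometry is studied without assuming homogeneity. All laws $\Le=L(t,a,H,\dot H,\dots)$ of finite order are classified. In the presence of a fluid with non-zero sound speed, exactly two families admit density perturbations that can be superposed and have no short-wave instability: the laws $L(a)$ with non-increasing $a^3\beta^2$, and the laws $L(H)$. Exact inhomogeneous solutions are shown to exist for both families. The known solutions with constant displacement and with $\Le=\Lambda_0+\alpha/a^{2}$ are unstable under their original laws, and explicit stable laws with the same expansion histories are given.}
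\\
\vspace{2.5mm}
{\it PACS: 98.80.-k; 98.80.Jk; 04.20.Ex}\vspace{-1.2cm}}
\end{quote}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Lyra's geometry \cite{Lyra} supplements the metric with a displacement vector, which enters the field equations \cite{Sen} without an equation of motion of its own. After the discovery of the accelerated expansion \cite{Riess,Perlmutter}, this vector has often been regarded as a geometrical source of dark energy (see, e.g., \cite{Hova}-\cite{Deogharia}). There is also a large literature on phenomenological laws which express the cosmological term, or the density of dark energy, through the time, the scale factor, the Hubble parameter and its derivatives \cite{Chen}-\cite{Gomez}.

Shchigolev \cite{Shchigolev} joined these two approaches. He showed that in a flat Friedmann-Robertson-Walker (FRW) universe with conserved matter, the displacement field and an auxiliary $\Lambda$-term produce the effective term $\Le=\Lambda_0-6\int H\beta^2dt$, and that the model can be closed by an arbitrary law $\Le=L(t,a,H)$. This leaves open which laws remain meaningful when the matter is inhomogeneous. The answer is known in particular cases. Barotropic dark energy is restricted by the sign of its squared sound speed \cite{Friedrich,Linder}. A density depending on $H$ is realized by the cuscuton \cite{Afshordi1}-\cite{Gomes}, and theories of this kind are used to reproduce prescribed expansion histories \cite{DeFelice1,DeFelice2}. Linear perturbations of selected models have been studied with $3H$ replaced by the local expansion \cite{Zimdahl,delCampo}. We are not aware of a result covering all laws. Here we give such a classification, for any finite number of derivatives of $H$. The two surviving families are the barotropic fluid and the cuscuton. The new result is that there are no others, and the obstruction arises at the second order of perturbation theory.

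In the normal gauge, with $8\pi G=1$ and signature $(+,-,-,-)$, we write the field equations as
\begin{equation}\label{1}
G_{\mu\nu}=T_{\mu\nu}+\Lambda g_{\mu\nu}+\frac32\phi_\mu\phi_\nu-\frac34 g_{\mu\nu}\phi^\lambda\phi_\lambda .
\end{equation}
The sign of the displacement terms is the one that gives the Friedmann equations of \cite{Shchigolev}. Let $\phi_\mu=(2/\sqrt3)\beta u_\mu$, where $u^\mu u_\mu=1$ and $\beta\ne0$, and put
\begin{equation}\label{2}
\Le=\Lambda+\beta^2,\quad W=2\beta^2,\quad 3H=\nabla_\mu u^\mu .
\end{equation}
The last three terms of Eq. (\ref{1}) form a perfect fluid with density $\Le$ and pressure $W-\Le$. The matter is separately conserved, so the Bianchi identity yields
\begin{gather}
u^\mu\partial_\mu\Le=-3HW,\label{3}\\
W u^\nu\nabla_\nu u_\mu=(\delta_\mu^\nu-u_\mu u^\nu)\,\partial_\nu(W-\Le).\label{4}
\end{gather}
Eq. (\ref{3}) gives the integral formula of \cite{Shchigolev} along each displacement line. Eq. (\ref{4}) is empty in the FRW case, and it is the origin of the restrictions found below.

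We read a phenomenological law in the frame provided by the displacement vector. Let $\tau$ be the proper time along its lines, let $\chi=\ln a$ obey $d\chi/d\tau=H$, and let $H^{(j)}=d^jH/d\tau^j$. The initial values of $\tau$ and $\chi$ are part of the data. The law is then
\begin{equation}\label{5}
\Le=L\big(\tau,\chi,H,H^{(1)},\dots,H^{(m)}\big),
\end{equation}
where $L$ is real-analytic on a connected domain. Its partial derivatives are denoted by $L_\tau$, $L_\chi$ and $L_j=\partial L/\partial H^{(j)}$, with $L_0=L_H$. The matter consists of a perfect fluid with $p_1=w\rho_1$, $0\le w\le1$, possibly together with dust of density $\rho_2$. Each component has its own velocity. We write $w_1=w$, $w_2=0$, $W_s=(1+w_s)\rho_s$, $\rho_m=\sum\rho_s$ and $W_m=\sum W_s$.

Let us first see on which hypersurfaces initial data can be given, if $L$ is not a function of $a$ alone. When $L$ contains $H$ or its derivatives, we solve Eq. (\ref{5}) for the highest of them, wherever the corresponding $L_j\ne0$. We collect $\tau$, $\chi$, $\Le$ and the lower $H^{(j)}$ into a vector $Y$. When $L=L(\tau,\chi)$ and $L_\tau\ne0$, we take $Y=(\tau,\chi)$, and Eq. (\ref{3}) gives $H=-L_\tau/(L_\chi+3W)$. In both cases $\Le$ is a function of $Y$, and
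\begin{equation}\label{6}
u^\mu\partial_\mu Y=F(Y,W),\quad \nabla_\mu u^\mu=3H(Y,W).
\end{equation}
Eqs. (\ref{4}) and (\ref{6}) form a first-order system for $Y$, $W$ and $u$. For a covector $\xi$, let $\omega=u^\mu\xi_\mu$ and let $\xi_\perp$ be its spatial part in the rest frame of $u$. Up to signs, the principal symbol maps $(\delta Y,\delta W,\delta u)$ to
$$
\big(\omega\,\delta Y,\ \ \xi_\perp\!\cdot\delta u,\ \ W\omega\,\delta u+\xi_\perp(\delta W-\delta\Le)\big).
$$
Its determinant is $\pm W^2\omega^{n+2}|\xi_\perp|^2$, where $n=\dim Y$. This remains a factor of the determinant of the full system in harmonic coordinates, because the couplings to the metric and matter are of lower order.

Take a space-like hypersurface whose normal $\nu$ is not parallel to $u$. It is non-characteristic, but the equation $|\xi_\perp+s\nu_\perp|^2=0$ has non-real roots $s$ when $\xi_\perp$ is not parallel to $\nu_\perp$. By the Lax-Mizohata theorem \cite{Lax,Mizohata}, a non-characteristic linear first-order Cauchy problem can be well posed in $C^\infty$ only if all such roots are real. Hence the linearized gauge-fixed problem is ill posed on this hypersurface. A similar behavior is known for first-order dissipative fluids \cite{Hiscock} and for the cuscuton \cite{Mylova}.

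Thus, for every law other than $L(a)$, an evolution requires a foliation orthogonal to the displacement vector. We adopt it for all laws:
\begin{equation}\label{7}
ds^2=N^2dt^2-\gamma_{ij}dx^idx^j,\quad u=N^{-1}\partial_t .
\end{equation}
This is the usual ansatz $\phi_\mu\propto(1,0,0,0)$, with all functions now depending on all coordinates. Eq. (\ref{4}) becomes
\begin{equation}\label{8}
\partial_i(NW)=N\,\partial_i\Le ,
\end{equation}
and its curl gives the exact condition
\begin{equation}\label{9}
\partial_iN\,\partial_j\Le-\partial_jN\,\partial_i\Le=0 .
\end{equation}
Let $K_{ij}=\partial_t\gamma_{ij}/2N$ and $K=K^i_i=3H$. Let $E$ and $S_{ij}$ be the energy density and stress of matter in the frame $u$, and $S=S^i_i$. The Raychaudhuri equation reads
\begin{equation}\label{10}
\partial_tK=\Delta N-N\Big[K^i_jK^j_i+\frac{E+S+3W}{2}-\Le\Big].
\end{equation}

We call a flat FRW solution on a time interval $I$ {\it regular} if $H$, $W$ and the densities of the matter components are positive on $I$. For such a solution $\tau=t$, and
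\begin{gather}
3H^2=\rho_m+\Le,\quad 2\dot H=-(W+W_m)<0,\label{11}\\
L_\tau+HL_\chi+\sum_jH^{(j+1)}L_j=-3HW .\label{12}
\end{gather}
We perturb it in a periodic box. A {\it mode} is a scalar solution of the linearized equations of the form (\ref{7}), proportional to $e^{i{\bf k}\cdot{\bf x}}$ with ${\bf k}\ne0$. Its amplitudes are
$$
A=\delta N,\quad r=\delta\Le,\quad \kappa=\delta K,\quad \delta_s=\delta\rho_s/W_s,
$$
and the perturbations $\theta_s$ of the expansion of the matter flows. Put $Q=k^2/a^2$. Eq. (\ref{8}) gives $\delta W=r-WA$, after which Eqs. (\ref{3}) and (\ref{10}) become
\begin{gather}
\dot r+3Hr+W\kappa=0,\label{13}\\
\dot\kappa+2H\kappa+QA+\Sigma=0,\label{14}
\end{gather}
where
$$
\Sigma=\frac32W_mA+\frac r2+\frac12\sum_s(1+3w_s)W_s\delta_s .
$$
The difference $\theta_s-\kappa$ is the divergence of the velocity of matter relative to $u$. The continuity and Euler equations of matter are therefore
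\begin{gather}
\dot\delta_s+\theta_s+3HA=0,\label{15}\\
\Big[\frac{d}{dt}+(2-3w_s)H\Big](\theta_s-\kappa)=Q(A+w_s\delta_s).\label{16}
\end{gather}
Adding Eqs. (\ref{14}) and (\ref{16}), we get
\begin{equation}\label{17}
\dot\theta_s+(2-3w_s)H\theta_s+3w_sH\kappa+\Sigma=w_sQ\delta_s .
\end{equation}
Since ${\bf k}\ne0$, the Einstein constraints only determine the curvature and shear of the slices from these amplitudes.

To linearize the law, put $\tau=t+\sigma$, and let $\zeta$ be the perturbation of $\chi$ at fixed $\tau$. At fixed $\tau$ the perturbation of $H^{(j)}$ is $\zeta^{(j+1)}$. Returning to fixed $t$ and using Eq. (\ref{12}), we obtain
\begin{gather}
\dot\sigma=A,\qquad \kappa=3(\dot\zeta+\dot H\sigma),\label{18}\\
r=\mathcal L\zeta-3HW\sigma,\quad \mathcal L=L_\chi+\sum_jL_j\frac{d^{\,j+1}}{dt^{\,j+1}} .\label{19}
\end{gather}

We call the law {\it consistent} on a regular solution if there is a set $\mathcal M$ of modes on $I$ with the following two properties.

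(a) For every ${\bf k}$ and every $t_1\in I$, the set contains a mode with $\delta_1\ne0$ and $r=\kappa=\delta_2=\theta_2=0$ at $t_1$.

(b) Near each instant, the real part of any finite sum of modes from $\mathcal M$ is the first-order term of a smooth one-parameter family of exact solutions of the form (\ref{7}).

In other words, the fluid can be compressed without disturbing the other fields at the same instant, and such perturbations can be superposed. We call the law {\it stable} if, on each compact subinterval of $I$, the amplitudes $r,\kappa,\delta_s,\theta_s$ of all modes grow by at most a power of $k$. This is stability in the sense of Hadamard. Our result is as follows.

\medskip
{\bf Theorem.} {\it Let $w>0$, and let the law (\ref{5}) be consistent on a regular solution. Then, along this solution, either all first derivatives of $L$ except $L_\chi$ vanish, or all except $L_H$ vanish.

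Conversely, for any $0\le w\le1$, the laws $L(a)$ and $L(H)$ are consistent on every regular solution. A law $L(H)$ is always stable. A law $L(a)$ is stable if and only if $a^3\beta^2$ is non-increasing on $I$.}
\medskip

The general FRW solution sweeps out an open set of the arguments of $L$, since their initial values are free and only fix $\rho_m=3H^2-L$. Suppose that $w>0$ and that the law is consistent on such a family. Then $L_\tau$, $L_1,\dots,L_m$ and $L_\chi L_H$ vanish on an open set, and analyticity gives $L=L(a)$ or $L=L(H)$. We prove the theorem in three parts.

1. We begin with the necessity, so that $w>0$. For a family of exact solutions with parameter $\epsilon$, the term of order $\epsilon^2$ in Eq. (\ref{9}) is $\nabla A\times\nabla r=0$. Apply this to the real part of the sum of two modes from $\mathcal M$ with non-parallel wave vectors ${\bf k}$ and ${\bf k}'$. The Fourier component at ${\bf k}+{\bf k}'$ gives
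\begin{equation}\label{20}
A\,r'=A'\,r\quad\mbox{on } I .
\end{equation}

Suppose that there is a compact subinterval $J$ at no instant of which either alternative of the theorem holds. We shall shrink $J$ several times. By Eq. (\ref{20}), there are two cases. In the first, $r\equiv0$ on $J$ for all modes of $\mathcal M$. In the second, some mode has $r'\ne0$ on a smaller $J$, and then
$$
A=b(t)\,r,\qquad b=A'/r',
$$
for all modes of $\mathcal M$ with ${\bf k}$ not parallel to ${\bf k}'$. We may assume that $b$ is either identically zero or nowhere zero on $J$. We claim that in both cases the functions $A$ and $r$ of these modes belong to a finite-dimensional space of smooth functions on $J$ which does not depend on ${\bf k}$.

In the first case, Eq. (\ref{13}) gives $\kappa=0$. Then $\sigma=-\dot\zeta/\dot H$ by Eq. (\ref{18}), and Eq. (\ref{19}) becomes
\begin{equation}\label{21}
\Big(\mathcal L+\frac{3HW}{\dot H}\frac{d}{dt}\Big)\zeta=0 .
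\end{equation}
If all coefficients of this operator vanished at some instant, we would have $L_\chi=L_1=\dots=L_m=0$ and $\dot HL_H=-3HW$. Eq. (\ref{12}) would then give $L_\tau=0$, which is the second alternative. So, on a smaller $J$, the operator has a non-vanishing leading coefficient. Its kernel is finite-dimensional and independent of ${\bf k}$, and $A=\dot\sigma$ proves the claim.

In the second case, put $y=\zeta+r/(3W)$. Eqs. (\ref{13}), (\ref{18}) and (\ref{19}) take the form
\begin{gather}
\dot\sigma=br,\quad \dot y=-\dot H\sigma-\Big(\frac{H}{W}+\frac{\dot W}{3W^2}\Big)r,\label{22}\\
(\mathcal L+3W)\frac{r}{3W}=\mathcal Ly-3HW\sigma .\label{23}
\end{gather}
If all coefficients of $\mathcal L+3W$ vanished at some instant, we would have $L_j=0$ for all $j$ and $L_\chi=-3W$. Again $L_\tau=0$ by Eq. (\ref{12}), and this is the first alternative. So, on a smaller $J$, this operator has some order $p\ge0$ and a non-vanishing leading coefficient. By Eq. (\ref{22}), the right-hand side of Eq. (\ref{23}) is a combination of $\sigma$, $y$ and $r^{(j)}$ with $j<p$. Hence $\sigma,y,r,\dots,r^{(p-1)}$ obey a closed linear system of ordinary differential equations which does not contain ${\bf k}$. The claim follows.

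Now we show that the claim is incompatible with the sound waves of the fluid. Fix $t_1\in J$ and take the modes of property (a), with $k\to\infty$ along a direction not parallel to ${\bf k}'$. By Eq. (\ref{13}), $\kappa$ lies in a fixed finite-dimensional space. So do $\theta_2$ and $\delta_2$, by Eqs. (\ref{15}) and (\ref{16}) with $w_2=0$, since $k^2$ enters there only as a constant factor of $A/a^2$. For the same reason, Eq. (\ref{14}) places $\delta_1$ in such a space.

Let $\|\cdot\|$ be the maximum norm on $J$, and let $C$ denote constants independent of $k$. In a fixed finite-dimensional space, the derivatives of a function are bounded by a constant times its norm. The dust equations (\ref{15}), (\ref{17}) do not contain $k$ and have zero data at $t_1$, so
$$
\|\delta_2\|\le C(\|\delta_1\|+\|A\|+\|r\|).
$$
We express $\kappa$ by Eq. (\ref{13}) and $\theta_1$ by Eq. (\ref{15}). Then Eq. (\ref{14}), and Eq. (\ref{17}) with $w_1>0$, give
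\begin{equation}\label{24}
k^2(\|\delta_1\|+\|A\|)\le C(\|\delta_1\|+\|A\|+\|r\|).
\end{equation}
On the other hand,
\begin{equation}\label{25}
\|r\|\le C(\|\delta_1\|+\|A\|).
\end{equation}
This is clear if $r=0$ or $r=A/b$. If $b\equiv0$, then $A=0$. In that case Eqs. (\ref{13}), (\ref{14}) and the dust equations form a $k$-independent system for $r,\kappa,\delta_2,\theta_2$, with source $\delta_1$ and zero data at $t_1$, and Eq. (\ref{25}) follows by Gronwall's inequality. For large $k$, Eqs. (\ref{24}) and (\ref{25}) force $\delta_1\equiv0$ on $J$, contrary to (a).

Thus the instants at which one of the alternatives holds are dense in $I$. The two corresponding sets are closed, and they are disjoint by Eq. (\ref{12}). Since $I$ is connected, one of them is the whole of $I$.

2. Next let $L=L(a)$. Eq. (\ref{3}) gives $W=-L_\chi/3\ne0$, so $L$ is invertible and $W$ is an analytic function of $\Le$. The displacement field is a barotropic fluid with pressure $P=W-\Le$ and squared sound speed
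\begin{equation}\label{26}
c^2=\frac{dP}{d\Le}=-\frac13\,\frac{d\ln(a^3\beta^2)}{d\ln a}.
\end{equation}
Its modes have $A=-c^2r/W$, and $r,\kappa,\delta_s,\theta_s$ are free at any one instant. We take all of them as $\mathcal M$, so that (a) holds.

To verify (b), fix the real part of a finite sum of modes and an instant $t_1$. For $\gamma_{ij}$, $K_{ij}$, $\Le$ and the dust, we take as initial data the background values plus $\epsilon$ times this perturbation, with $u$ normal to the slice. The four Einstein constraints then determine the density and velocity of the first fluid, by the implicit function theorem and $W_1>0$. They agree with the given perturbation to first order.

These data are analytic, and the slice is non-characteristic for either sign of $c^2$. The Cauchy-Kovalevskaya theorem in harmonic coordinates gives a local solution, analytic in $\epsilon$, and the gauge conditions propagate as usual \cite{Choquet}. By Kelvin's theorem, the two-form $d(fu)$ with $f=\exp\int dP/W$ annihilates $u$ and is transported by the flow. It vanishes initially, hence everywhere, so the solution can be written in the form (\ref{7}). Its first-order term has the given data and therefore coincides with the given perturbation.

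For the stability, put $Z=r/W$ and
$$
\mathcal E_m=\sum_s\big[\,|\theta_s|^2+(1+w_sQ)|\delta_s|^2\big].
$$
Up to terms bounded by the amplitudes uniformly in $k$, Eqs. (\ref{13}), (\ref{14}) and (\ref{17}) read $\dot Z=-\kappa$, $\dot\kappa=Qc^2Z$ and $\dot\theta_s=w_sQ\delta_s$. Eq. (\ref{15}) is $\dot\delta_s=-\theta_s+3Hc^2Z$.

Let $c^2\ge0$ on $I$, and put $\mathcal E=\mathcal E_m+|\kappa|^2+(1+Qc^2)|Z|^2$. The leading terms cancel in $\dot{\mathcal E}$, and the cross term $wQc^2|\delta_1||Z|$ is bounded by $C\mathcal E$. Therefore
$$
\dot{\mathcal E}\le\Big(C+\Big|\frac{d}{dt}\ln(1+Qc^2)\Big|\Big)\mathcal E .
$$
The analytic function $c^2/a^2$ is piecewise monotonic on a compact interval, so the integral of the bracket is at most $C\ln(2+k)$. Hence the growth is bounded by a power of $k$. This is the standard estimate for a wave speed that may vanish \cite{Colombini}.

If $c^2<0$ on a compact interval, put $\Omega=\sqrt{Q|c^2|}$ and $Z_\pm=\Omega Z\mp\kappa$. With $\mathcal N=|Z_+|^2+|Z_-|^2+\mathcal E_m$, we have
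$$
\dot Z_\pm=\pm\Omega Z_\pm+O(\mathcal N^{1/2}),\qquad \dot{\mathcal E}_m=O(\mathcal N),
$$
uniformly in $k$. While $\mathcal F=|Z_+|^2-|Z_-|^2-\mathcal E_m$ is positive, we have $\mathcal N\le2|Z_+|^2$. For large $k$ this gives $\dot{\mathcal F}\ge(2\Omega-C)\mathcal F$. A mode with $\mathcal F>0$ initially thus grows exponentially in $k$. By Eq. (\ref{26}), the law is stable exactly when $a^3\beta^2$ is non-increasing.

3. Finally, let $L=L(H)$. Eqs. (\ref{11}) and (\ref{12}) give $L_H=6HW/(W+W_m)>0$. Substituting $\kappa=3r/L_H$ into Eq. (\ref{13}), we find $r\propto H/a^3$ at all wavelengths. Eq. (\ref{14}) is now an algebraic equation for $A$ with coefficient $Q+3W_m/2>0$, so
$$
(1+Q)|A|\le C\Big(|\kappa|+\sum_s|\delta_s|\Big).
$$
Eqs. (\ref{15}) and (\ref{17}) then yield $\dot{\mathcal E}_m\le C(\mathcal E_m+|\kappa|^2)$ uniformly in $k$, and the law is stable.

As $\mathcal M$ we take the modes with $r=\kappa=0$. Their matter amplitudes are free at any one instant, so (a) holds. To prove (b), we mark the background functions by a bar and seek exact solutions with
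\begin{equation}\label{27}
K=3\bar H(t),\quad \Le=\bar L(t),\quad W=\bar W(t)/N .
\end{equation}
These relations satisfy Eqs. (\ref{3}), (\ref{5}) and (\ref{8}) identically. The remaining evolution equations are those of matter, $\partial_t\gamma_{ij}=2NK_{ij}$, and
\begin{multline}\label{28}
\partial_tK^i_j=D^iD_jN-N\big(R^i_j+KK^i_j-S^i_j\big)\\
+\Big[N\Big(\frac{E-S}{2}+\bar L\Big)-\frac{\bar W}{2}\Big]\delta^i_j ,
\end{multline}
where $D_i$ and $R^i_j$ refer to $\gamma_{ij}$. Eq. (\ref{10}) becomes an equation for the lapse:
\begin{equation}\label{29}
-\Delta N+\Big(K^i_jK^j_i+\frac{E+S}{2}-\bar L\Big)N=\frac32\bar W_m .
\end{equation}
We solve this system without imposing $K=3\bar H$, starting from data prepared as in part 2. Since $\kappa=0$, these data can be chosen with $K=3\bar H(t_1)$ exactly.

Let $U$ collect the deviations of $\gamma_{ij}$, $\partial_l\gamma_{ij}$, $K^i_j$ and the matter variables from the background. We use the Banach algebras with norms $\|U\|_\eta=\sum_{\bf k}|\hat U({\bf k})|e^{\eta k}$. At $U=0$ the operator in Eq. (\ref{29}) is $-\bar a^{-2}\partial^2+3\bar W_m/2$. It is invertible and gains two derivatives, uniformly in $\eta$. For small $U$, the Neumann series therefore gives $N$, $\partial N$ and $\partial^2N$ as holomorphic functions of $U$ in the same norm. The system takes the form $\partial_tU=\Phi(t,U)$, where $\Phi$ loses only one derivative:
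$$
\|\Phi(t,U)-\Phi(t,V)\|_{\eta'}\le\frac{C\,\|U-V\|_\eta}{\eta-\eta'},\quad \eta'<\eta ,
$$
for small $U$ and $V$, and $\Phi(t,0)=0$. Under these conditions the abstract Cauchy-Kovalevskaya theorem \cite{Nirenberg,Nishida} gives a unique local solution for small data. It is analytic in $t$ and $\epsilon$, as a uniform limit of holomorphic iterates.

It remains to check the constraints. Let $\mathcal C=R+K^2-K^i_jK^j_i-2E-2\bar L$, and let $\mathcal C_i$ be the residual of the momentum constraint. The trace of Eq. (\ref{28}), together with Eqs. (\ref{11}) and (\ref{29}), gives
$$
\partial_t(K-3\bar H)=-N\mathcal C .
$$
By Eq. (\ref{28}), the residual of Eq. (\ref{1}) is linear in $\mathcal C$ and $\mathcal C_i$. The divergence of the displacement terms equals $(K-3\bar H)\bar Wu_\mu/N$. The Bianchi identity thus closes a linear homogeneous first-order system for $\mathcal C$, $\mathcal C_i$ and $K-3\bar H$, solved for their time derivatives. Its analytic solution with zero data vanishes. So all field equations hold, and the first-order term is the given perturbation, as in part 2. The theorem is proved.

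Let us apply it to some laws, understood as laws for the separately conserved term $\Le$. If $w>0$, then $\alpha/t^2$, $\alpha/a^2+\gamma H^2$ and $\alpha H^2+\gamma\dot H$, with non-zero coefficients, are inconsistent on every regular solution. The law $\Lambda_0+\alpha a^{-n}$ has $c^2=n/3-1$ and is stable only for $n\ge3$. In particular, the two barotropic examples of \cite{Shchigolev} are unstable: the constant displacement has $c^2=-1$, and the law $\Lambda_0+\alpha/a^2$ has $c^2=-1/3$.

Their expansion histories can nevertheless be retained. Since $\dot H<0$, the function $\Le$ on any regular solution can be expressed through $H$. For $\beta=\beta_0$ and a single fluid, we have $\Le=\Lambda_0+\lambda\ln(\rho_m/\rho_0)$, where $\lambda=2\beta_0^2/(1+w)$ and $\rho_0$ is the present density. Solving Eq. (\ref{11}) for $\rho_m$, we obtain
\begin{equation}\label{30}
L(H)=3H^2-\lambda\,\mathcal W\Big(\frac{\rho_0}{\lambda}\,e^{(3H^2-\Lambda_0)/\lambda}\Big),
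\end{equation}
where $\mathcal W$ is the Lambert function. The explicit radiation solution of \cite{Shchigolev} has $\rho_m=\rho_0/a^4$ and $\Le=\Lambda_0+\alpha/a^2$ with $\alpha^2=4\rho_0\Lambda_0$. Here $\sqrt3H=\sqrt{\Lambda_0}+\sqrt{\rho_m}$, and the corresponding law is linear:
\begin{equation}\label{31}
L(H)=2\sqrt{3\Lambda_0}\,H-\Lambda_0 .
\end{equation}
Both laws are consistent and stable. So the sign of the background ratio $\dot P/\dot\Lambda_{eff}$ decides the stability in the first family, but says nothing about it in the second.

In conclusion, the freedom of the effective $\Lambda$-term in Lyra's geometry is much smaller than the homogeneous equations suggest. If $\beta^2$ decays more slowly than $a^{-3}$ at some epoch, the only admissible law of the form (\ref{5}) is $L(H)$. The expansion history then fixes the growth of structure, through Eqs. (\ref{14})-(\ref{16}) with $r=\kappa=0$. The proof uses only the perfect-fluid form of the displacement terms, so it applies equally to any separately conserved non-phantom dark energy obeying Eq. (\ref{5}). The necessity requires a non-zero sound speed of matter, however small, and we have not proved it for dust alone. The exact solutions obtained here are analytic and local in time. Their long-time stability, phantom matter, and an exchange of energy with matter lie outside the present result.

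\end{document}
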